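\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Random matrices with external source in a convex field and a family of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the limiting eigenvalue density of the Hermitian matrix model with external source, for every convex $C^2$ field $V$ of superlinear growth and every bounded source. It is a positive continuous multiple of the density of a free convolution with a semicircle law. If the source has $p$ distinct eigenvalues, then the support consists of at most $p$ intervals, the density vanishes only like a square root or a cube root, and for polynomial $V$ the spectral curve is rational. McLaughlin's ``ideal situation'', which he established for $V=x^4/4$ and a large symmetric source, holds exactly when there are $p$ intervals. We give sharp criteria for this, prove his conjecture that it holds for eigenvalues $\pm a$ with $a$ large, and show that a gap can close again as $a$ grows.
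\end{abstract}
\maketitle

\section{Introduction}

\subsection{Random matrices with source}

The subject of this paper is the law
\begin{equation}\label{model}
\frac1{Z_n}e^{-n\Tr(V(M)-AM)}\,dM
\end{equation}
on $n\times n$ Hermitian matrices. The source $A=A_n$ is Hermitian. We assume that $\sup_n\|A_n\|<\infty$ and that the eigenvalue distribution of $A_n$ tends to a probability measure $\nu$. The main example is
\begin{equation}\label{atomic}
\nu=\sum_{j=1}^p x_j\delta_{a_j},\qquad a_1<\dots<a_p,\quad x_j>0 .
\end{equation}
We call the field $V$ \emph{admissible} if it is convex, of class $C^2$, and $V(x)/|x|\to\infty$ as $|x|\to\infty$.

Two cases are classical. If $A=0$, convexity of $V$ forces the limiting density to live on one interval \cite{ST}. If $V$ is quadratic, the limit was found by Pastur \cite{Pa}. It is a free convolution with a semicircle law, whose shape was described by Biane \cite{Bi}. The local statistics of (\ref{model}) were studied by Br\'ezin and Hikami \cite{BH} and Zinn-Justin \cite{ZJ}, and, for quadratic $V$ by Riemann--Hilbert methods, by Aptekarev, Bleher and Kuijlaars \cite{BK,ABK}.

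For a source with eigenvalues $\pm a$, McLaughlin \cite{M} isolated a list of conditions, the ``ideal situation'', under which the Riemann--Hilbert analysis goes through, and tied them to a cubic curve. His main theorem \cite[Theorem 6.1]{M} constructs the curve and verifies the conditions for $V=x^4/4$, $x_1=x_2$, and $a$ larger than an unspecified constant. He conjectured that the same is true for all convex real analytic fields of sufficient growth.

Later work went in three directions. Aptekarev, Lysov and Tulyakov \cite{ALT} treated even quartic fields, and Bleher, Delvaux and Kuijlaars \cite{BDK} even polynomial fields in regular cases; both papers rely on the symmetry $x_1=x_2$. Mart\'inez-Finkelshtein and Silva \cite{MS} allowed any polynomial field and any $x_1,x_2$. Assuming that the zeros of the average characteristic polynomials stay bounded, they obtained a spectral curve along subsequences, and they listed the possible local behaviors of the density. Claeys and Wang \cite{CW} found the density for a strongly convex field and an equispaced source. For a general convex field, these results leave open the genus of the curve, the number of intervals, the singularities that actually occur, and the range of validity of the ideal situation.

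We settle these questions, with no symmetry assumption and no condition on the size of the source. The results are as follows.
\begin{enumerate}
\item For every admissible $V$ and every $\nu$, the limiting density is given by formula (\ref{rho}). It is a positive continuous multiple of a free convolution density. Its support has no more components than that of $\nu$, and each gap splits the mass exactly as a gap of $\nu$ does (Theorem \ref{main}).
\item For a source (\ref{atomic}), every edge is a square root edge, and every interior zero of the density is a cube root cusp. For polynomial $V$ the spectral curve is rational, and its parameters are the unique solution of $2p$ explicit equations (Theorems \ref{curve} and \ref{finite}).
\item The ideal situation holds if and only if the support has $p$ components (Theorem \ref{ideal}).
\item The gaps lie between those of the two Gaussian models whose curvatures are $\max V''$ and $\min V''$ (Theorem \ref{compare}).
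\item McLaughlin's conjecture is true, uniformly in the multiplicities. It suffices that $V$ be convex near infinity, so all confining polynomials are included. In general, however, the ideal situation is not governed by a single threshold in $a$ (Theorem \ref{two}).
\end{enumerate}

{\bf Remark:} The existence of a limit is not new; it follows from work of Guionnet and Zeitouni \cite{GZ,G}. The derivation of a curve from loop equations, and the rational parametrization one gets by \emph{assuming} genus zero, are standard for formal matrix integrals \cite{EO}. The key step here is a proof that convexity forces genus zero (Section \ref{sec:poly}). The general case then follows because, in the right coordinates, the solution depends linearly on $V$. For convex multi-matrix models without source, connectedness of the support was proved by other means in \cite{GS}. Convexity cannot be dropped from (1) and (2), as the double well with $A=0$ shows.

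\section{The ideal situation and the large $n$ limit}\label{sec:limit}

For a measure $m$ on $\R$ we put
\[
C^m(z)=\int\frac{dm(y)}{z-y},\qquad L^m(z)=\int\log|z-y|\,dm(y),\qquad \mathcal E(m)=-\int L^m\,dm .
\]
Subscripts $\pm$ denote boundary values from the half planes $\C_\pm$. For measures, $m_l\to m$ means weak convergence with all supports in one compact set. For fields, $V_l\to V$ means convergence in $C^2$ on compact sets. Every admissible $V$ is a limit of admissible polynomials: take $V_l''=q_l^2+1/l$, where the polynomials $q_l$ tend to $\sqrt{V''}$ locally uniformly.

\medskip
{\bf Ideal Situation.} Let $\nu$ be as in (\ref{atomic}). We say that the ideal situation holds if there are positive measures $\mu_j$ of mass $x_j$, with pairwise disjoint compact supports $I_j\subset\R$, and constants $\ell_j$, such that each $C^{\mu_j}$ has continuous boundary values on $\R$, and
\begin{equation}\label{Phi}
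\Phi_j(x):=V(x)-a_jx-L^{\mu_j}(x)-\sum_{k=1}^pL^{\mu_k}(x)-\ell_j\quad
\begin{cases}=0,&x\in I_j,\\ >0,&x\in\R\setminus I_j.\end{cases}
\end{equation}
For $p=2$ and $x_jg_j(z)=\int\log(z-y)\,d\mu_j(y)$, these are conditions A--D of \cite{M}. Conditions E1 and E2 of that paper ask in addition that, at each endpoint $e$ of $I_j$, both $\Phi_j(x)$ (outside $I_j$) and the mass between $e$ and $x$ (inside $I_j$) be of the form $c|x-e|^{3/2}(1+O(x-e))$ with $c>0$.

\begin{lemma}\label{limit}
Let $V$ be continuous, with $V(x)/|x|\to\infty$. Under (\ref{model}), the empirical eigenvalue distribution converges weakly in probability to a compactly supported measure $\mu(V,\nu)$ without atoms. If $V_l\to V$ are admissible and $\nu_l\to\nu$, then $\mu(V_l,\nu_l)\to\mu(V,\nu)$.
\end{lemma}

{\bf Proof.} Let $R\ge\sup\|A_n\|$, and set
\[
J_n(\lambda)=n^{-2}\log\int_{U(n)}e^{n\Tr(AQ\diag(\lambda)Q^*)}\,dQ .
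\]
As a function of the empirical measure of $\lambda$, this is $R$-Lipschitz for the Wasserstein distance $W_1$ and vanishes at $\delta_0$. By \cite{GZ}, it has a limit $J(\mu,\nu)$ when the empirical measures tend to $\mu$. The Lipschitz bound extends this to all $\mu$ with finite first moment. Exchanging the two matrices, we see that $J$ is also Lipschitz in $\nu$, uniformly for $\mu$ supported in a compact set.

The eigenvalue law of (\ref{model}) is the law for $A=0$ tilted by $e^{n^2J_n}$. The large deviation principle for $A=0$ \cite[Theorem 2.6.1]{AGZ} holds in the $W_1$ topology, since $V$ is superlinear. By Varadhan's lemma, the empirical measure concentrates on the minimizers of
\begin{equation}\label{rate}
\mathcal I(\mu)=\mathcal E(\mu)+\int V\,d\mu-J(\mu,\nu).
\end{equation}

Let $\mu$ be a minimizer, and let $\mu_0$ be Lebesgue measure on $[0,1]$. We have $V\ge(R+3)|x|-C$, so $\mathcal I(\mu)\le\mathcal I(\mu_0)$ bounds the first moment of $\mu$. Hence $L^\mu(x)\le|x|+C$. Let $\mu'$ be the restriction of $\mu$ to $\{|x|>T\}$. Comparing $\mu$ with $\mu+\varepsilon(\mu'(\R)\mu_0-\mu')$ as $\varepsilon\downarrow0$ gives
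\[
0\le\int\big(C+(R+2)|x|-V(x)\big)\,d\mu'(x)\le\int(C'-|x|)\,d\mu'(x).
\]
So $\mu'=0$ for $T>C'$, and $\mu$ has compact support.

For compactly supported $\mu,\nu$ of finite energy, Matytsin's formula, proved in \cite{GZ} and \cite[Section 2]{G}, states that
\[
2J(\mu,\nu)=\mathcal E(\mu)+\mathcal E(\nu)+\int x^2\,d(\mu+\nu)-\inf\int_0^1\!\!\int\Big(\frac{j^2}{\varrho}+\frac{\pi^2}3\varrho^3\Big)dx\,dt+\text{const}.
\]
The infimum is over solutions of $\partial_t\varrho+\partial_xj=0$ joining $\mu$ to $\nu$. The integrand is jointly convex, so $\frac12\mathcal E(\mu)-J(\mu,\nu)$ is convex in $\mu$. By continuity this holds for every compactly supported $\nu$. As $\mathcal E$ is strictly convex, the minimizer of $\mathcal I$ is unique. It has finite energy, hence no atoms.

In the last assertion, convexity gives $V_l\ge(R+3)|x|-C$ for large $l$, so the supports stay in one compact set. For measures on this set, the last two terms of (\ref{rate}) converge uniformly. Therefore the minimizers converge. $\Box$

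\begin{lemma}\label{loop}
Let $V$ be admissible, let $\nu$ be as in (\ref{atomic}), and put $\mu=\mu(V,\nu)$. There are positive measures $m_j$ of mass $x_j$, with sum $\mu$, such that for all smooth $f$
\begin{equation}\label{SD}
\iint\frac{f(x)-f(y)}{x-y}\,dm_j(x)\,d\mu(y)=\int f\,(V'-a_j)\,dm_j .
\end{equation}
The function $b=\sum_ja_j\,dm_j/d\mu$ agrees $\mu$-almost everywhere with a nondecreasing function.
\end{lemma}

{\bf Proof.} We may take $A=\sum a_j\Pi_j$, with orthogonal projections $\Pi_j$. Define $m_j$ by $\int f\,dm_j=\lim n^{-1}\mathbb E\Tr(\Pi_jf(M))$ along a subsequence. Let $\lambda_\alpha,v_\alpha$ be the eigenvalues and eigenvectors of $M$. For $f\in C_c^\infty$, integration by parts against the vector field $\Pi_jf(M)$ gives
\[
\mathbb E\sum_{\alpha,\beta}\frac{f(\lambda_\alpha)-f(\lambda_\beta)}{\lambda_\alpha-\lambda_\beta}\langle v_\alpha,\Pi_jv_\alpha\rangle=n\,\mathbb E\Tr\big(\Pi_jf(M)(V'(M)-a_j)\big).
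\]
Divide by $n^2$ and use Lemma \ref{limit}. This proves (\ref{SD}), since $\mu$ has compact support.

Next, $b_\alpha:=\mathbb E[\langle v_\alpha,Av_\alpha\rangle\mid\lambda]=n\,\partial_\alpha J_n(\lambda)$. Since $J_n$ is convex and symmetric, the $b_\alpha$ are ordered like the $\lambda_\alpha$. Thus, if $f,g\ge0$ and $\supp f$ lies to the left of $\supp g$,
\[
\sum b_\alpha f(\lambda_\alpha)\sum g(\lambda_\beta)\le\sum f(\lambda_\alpha)\sum b_\beta g(\lambda_\beta).
\]
Taking expectations and limits, $\int fb\,d\mu\int g\,d\mu\le\int f\,d\mu\int gb\,d\mu$. So $b$ is nondecreasing on its set of Lebesgue points. $\Box$

\medskip
{\bf Remark:} It is convenient to allow $\nu$ to have any mass $\tau>0$. We then define $\mu(V,\nu)=\tau\,\mu(V/\tau,\nu')$, where $\nu'$ is the image of $\nu/\tau$ under $t\mapsto t/\tau$. Lemma \ref{loop} and the continuity in Lemma \ref{limit} remain true as stated.

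\section{A family of densities}\label{sec:family}

Let $\sigma$ be a positive measure on $\R$ with compact support and mass $|\sigma|<\infty$. Put
\[
\Psi(\zeta)=\zeta+\int\frac{d\sigma(s)}{\zeta-s},\qquad \Lambda(\zeta)=\int\frac{d\sigma(s)}{|\zeta-s|^2}.
\]
We use the following results of Biane \cite{Bi}. The set $\{\zeta\in\overline{\C}_+:\Lambda(\zeta)\le1\}$ is the region on and above the graph of a continuous function on $\R$, which is positive exactly where $\Lambda>1$. The map $\Psi$ is a homeomorphism of this set onto $\overline{\C}_+$, conformal in the interior. If $\omega$ is its inverse, then $\im\omega(x)/(\pi|\sigma|)$ is the density of the free convolution of $\sigma/|\sigma|$ with the semicircle law of variance $|\sigma|$. (For $\sigma=0$ we take $\omega(z)=z$.)

Let $U=\{x\in\R:\im\omega(x)>0\}$ and $S=\overline U$, and extend $\omega$ to $\C\setminus S$ by reflection. The Cauchy--Schwarz inequality gives, on $\overline{\C}_+$,
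\begin{equation}\label{lip}
|\omega(z)-z|\le|\sigma|^{1/2},\qquad|\omega(z)-\omega(z')|\ge\tfrac12|z-z'|.
\end{equation}
The set $S$ lies within distance $2|\sigma|^{1/2}$ of $\supp\sigma$. On $\R$, the function $\Lambda$ is infinite $\sigma$-almost everywhere and strictly convex off $\supp\sigma$. Hence
\begin{equation}\label{O}
\omega(\R\setminus S)=O:=\{u\in\R\setminus\supp\sigma:\ \Lambda(u)<1\},
\end{equation}
and each component of $\R\setminus\supp\sigma$ contains at most one component of $O$. For real $s$, the function $1/(\omega(z)-s)$ maps $\C_+$ to $\C_-$ and behaves like $1/z$ at infinity. So it is the Cauchy transform of a compactly supported probability measure $\kappa_s$, which has a positive density on $U$.

Given $V\in C^2(\R)$, define for real $x$ and $s$, with arguments in $[0,\pi]$,
\begin{align}
\rho(x)&=\frac1{2\pi^2}\int V''(y)\log\left|\frac{\omega(y)-\overline{\omega(x)}}{\omega(y)-\omega(x)}\right|dy,\label{rho}\\
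Y(s)&=V'(s)+\frac1\pi\int V''(y)\big[\arg(\omega(y)-s)-\arg(y-s)\big]\,dy.\label{Y}
\end{align}
Both integrands have compact support, and both expressions are linear in $V$. The logarithm in (\ref{rho}) is the Green function of $\C_+$. It is positive for $x,y\in U$ and zero otherwise.

\begin{lemma}\label{family}
The functions $\rho$ and $Y$ have the following properties.
\begin{enumerate}
\item If $V$ is a polynomial, then $Y$ is the polynomial part of $V'\circ\Psi$ at infinity, and $V'-C^\rho=Y\circ\omega$ on $\C\setminus S$.
\item $Y\in C^1(\R)$, and $Y'(s)=\int V''\,d\kappa_s$.
\item $\pi\rho=h\im\omega$, where $h$ is continuous on $S$ and equals $Y'\circ\omega$ on $S\setminus U$.
\item For $x\in\R\setminus S$,
\[
V'(x)-C^\rho(x)=Y(\omega(x)),\qquad\int_x^\infty\rho(y)\,dy=\int_{s>\omega(x)}Y'(s)\,d\sigma(s).
\]
\item If $V$ is convex and $\rho\not\equiv0$, then $Y'>0$ on $\R$ and $h>0$ on $S$.
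\item If $V_l\to V$ and $\sigma_l\to\sigma$, then $\rho_l\to\rho$ pointwise and boundedly, and $Y_l\to Y$ in $C^1$ on compact sets.
\end{enumerate}
\end{lemma}

{\bf Proof.} Let $V$ be a polynomial, and let $\hat Y$ be the polynomial part of $V'\circ\Psi$. By Cauchy's formula, $\hat Y(\zeta)=\frac1{2\pi i}\oint V'(z)\,d\log(\omega(z)-\zeta)$, over a large circle. Integrating by parts,
\begin{gather}
\hat Y'(\zeta)=\frac1{2\pi i}\oint\frac{V''(z)\,dz}{\omega(z)-\zeta},\label{Yprime}\\
\hat Y(s)-V'(s)=\frac{-1}{2\pi i}\oint V''(z)\log\frac{\omega(z)-s}{z-s}\,dz,\qquad
\hat Y(\zeta)-\hat Y(\bar\zeta)=\frac{-1}{2\pi i}\oint V''(z)\log\frac{\omega(z)-\zeta}{\omega(z)-\bar\zeta}\,dz.\nonumber
\end{gather}
Take $s$ real and $\zeta=\omega(x)$ with $x\in U$. The two logarithms are analytic off $\R$, with at worst logarithmic singularities by (\ref{lip}). Collapsing the contours onto $\R$ gives $\hat Y=Y$ and $\im Y(\omega(x))=\pi\rho(x)$. Now $V'-Y\circ\omega$ is analytic off $S$, vanishes at infinity, and has continuous boundary values with imaginary parts $\mp\pi\rho$. This proves (1), and (\ref{Yprime}) gives (2).

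Part (3) holds with $h=(Y(\omega)-Y(\bar\omega))/(\omega-\bar\omega)$. For (4), integrate over a loop around $S\cap(x,\infty)$ and over its image under $\omega$:
\[
\int_x^\infty\rho=\frac1{2\pi i}\oint C^\rho\,dz=\frac{-1}{2\pi i}\oint Y\,d\Psi=\frac1{2\pi i}\oint\Psi\,Y'\,d\zeta=\int_{s>\omega(x)}Y'\,d\sigma .
\]

For general $V$, parts (2)--(4) follow by polynomial approximation with $\sigma$ fixed. For (3), note that $V=x^2/2$ gives $Y(\zeta)=\zeta$ and $h=1$. So on $U$ the function $h$ is an average of $V''$, and it converges uniformly.

In (5), $V''$ is nonnegative and does not vanish identically on $U$. The claim follows from (2), (3) and (\ref{rho}).

For (6), fix $z\in\overline{\C}_+$ and let $\zeta$ be a limit point of $\omega_l(z)$. The bound $\Lambda_l(\omega_l(z))\le1$ gives $\Lambda(\zeta)\le1$, by Fatou's lemma, and $\Psi(\zeta)=z$, by uniform integrability. Thus $\omega_l(z)\to\omega(z)$. By (\ref{lip}), dominated convergence applies to (\ref{rho}) and (\ref{Y}). Finally $\kappa_{l,s_l}\to\kappa_s$ whenever $s_l\to s$, so $Y_l'\to Y'$ locally uniformly. $\Box$

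\section{Polynomial external fields: an algebraic curve}\label{sec:poly}

\begin{theorem}\label{curve}
Let $V$ be an admissible polynomial, let $\nu$ be as in (\ref{atomic}), of any mass, and put $\mu=\mu(V,\nu)$. Then $w_0=V'-C^\mu$ satisfies an equation
\begin{equation}\label{F}
F(z,w):=w-V'(z)+\sum_{j=1}^p\frac{P_j(z)}{w-a_j}=0,
\end{equation}
where the $P_j$ are polynomials, positive on $\R$. This curve is irreducible and has genus zero. There is exactly one measure $\sigma=\sum_{j=1}^pr_j\delta_{s_j}$, with distinct $s_j$ and $r_j>0$, such that $w_0=Y\circ\omega$. The curve is parametrized by $z=\Psi(\zeta)$, $w=Y(\zeta)$, and
\begin{equation}\label{system}
Y(s_j)=a_j,\qquad r_jY'(s_j)=x_j,\qquad j=1,\dots,p .
\end{equation}
\end{theorem}

{\bf Proof.} \emph{Step 1: the curve.} Let $m_j$ be as in Lemma \ref{loop}, and put
\begin{equation}\label{Pj}
P_j(z)=\int\frac{V'(z)-V'(y)}{z-y}\,dm_j(y).
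\end{equation}
This is positive on $\R$, because $V'$ is strictly increasing and $m_j$ has no atoms. With $f(x)=1/(z-x)$, equation (\ref{SD}) reads $(w_0-a_j)C^{m_j}=P_j$. It follows that
\begin{equation}\label{factor}
F(z,w)=(w-w_0(z))\,H(z,w),\qquad H(z,w)=1-\sum_j\frac{C^{m_j}(z)}{w-a_j}.
\end{equation}
The polynomial $E=F\prod_j(w-a_j)$ is monic of degree $p+1$ in $w$. Near $z=\infty$ its roots are $w_0$ and
\begin{equation}\label{wj}
a_j+x_j/z+O(z^{-2}),\qquad j=1,\dots,p,
\end{equation}
so its discriminant is not identically zero. Hence $w_0$ has continuous boundary values $w_\pm$ on $\R$, and $\mu$ has density $\im w_+/\pi$. This density is positive on a finite union of disjoint open intervals $U_k$, whose closures make up $\supp\mu$.

\emph{Step 2: the image of the cuts.} We claim that $\re w_+$ is strictly increasing on $\R$. Off $\supp\mu$, we have $w_0'=V''-(C^\mu)'>0$. Summing (\ref{SD}) over $j$ gives $(C^\mu)^2=C^{(V'-b)\mu}$. Taking imaginary parts on $U_k$, we find $2\re C^\mu_+=V'-b$ almost everywhere. So $\re w_+=(V'+b)/2$ there, and Lemma \ref{loop} proves the claim. Consequently the arcs $w_\pm(\overline U_k)$ bound a Jordan domain $D_k$, and these domains lie over disjoint intervals of $\R$. Let $D=\bigcup D_k$.

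For real $x$, the numbers $E(x,a_j)$ alternate in sign, since $P_j(x)>0$. So $E(x,\cdot)$ has at least $p-1$ real zeros. For $x\in U_k$ the other two are $w_\pm(x)$. By continuity, all zeros of $E(x,\cdot)$ lie in $\R\cup\partial D$ whenever $x\in\supp\mu$.

\emph{Step 3: the argument principle.} Fix $w\notin\R\cup\partial D$. By Step 2, the polynomial $F(\cdot,w)$ has no zeros on $\supp\mu$. So it has winding number zero along a thin clockwise contour around $\supp\mu$. As this contour shrinks, its image under $w_0$ tends to $\partial D$, traversed once clockwise. Since $H(\infty,w)=1$, (\ref{factor}) shows that
\begin{equation}\label{count}
H(\cdot,w)\text{ has one zero in }\C\setminus\supp\mu\text{ if }w\in D,\text{ and none if }w\notin D .
\end{equation}

\emph{Step 4: the genus.} Let $\mathcal R$ be the compact Riemann surface of $E$, not yet known to be connected. Let $\mathcal R_0\subset\mathcal R$ be the sheet $w=w_0(z)$ over $\Ch\setminus\supp\mu$, and put $\mathcal X=\mathcal R\setminus\overline{\mathcal R_0}$. By (\ref{wj}), $w$ is not constant on any component of $\mathcal R$, so it is an open map. By Step 2 and (\ref{count}), its restriction to $\mathcal X$ takes almost every value in $D$ exactly once and omits almost every other value. Being open, it is therefore injective on $\mathcal X$, with image a dense subset of $D$. It maps $\partial\mathcal X\subset\partial\mathcal R_0$ into $\partial D$, so the image is also closed in $D$. Thus $w$ maps $\mathcal X$ conformally onto $D$.

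Suppose $x\in U_k$ is not a zero of the discriminant. Near each of the points $(x,w_\pm(x))$, $z$ is a local coordinate; one half disc lies in $\mathcal R_0$ and the other in $\mathcal X$. So, up to finitely many points, $\mathcal R$ is obtained by slitting the sphere along the $U_k$ and sewing the disc $D_k$ into the $k$th slit by means of $w_\pm$. Hence $\mathcal R$ is a sphere.

\emph{Step 5: the parametrization.} Let $\zeta:\mathcal R\to\Ch$ be the conformal map with $\zeta=z+O(1/z)$ at the point at infinity of $\mathcal R_0$. It is unique, so it commutes with complex conjugation. The other poles of $z$ are the $p$ points (\ref{wj}), and $w$ has no other pole. Hence $z=\zeta+\sum r_j/(\zeta-s_j)$ with real $r_j,s_j$, and $w$ is a real polynomial $Y(\zeta)$. Since $w_0=V'(z)+O(1/z)$, $Y$ is the polynomial part of $V'(z(\zeta))$. The expansions (\ref{wj}) are the equations (\ref{system}).

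The upper half of $\mathcal R_0$, the upper sides of the slits, and the sets $D_k\cap\C_+$ form a connected subset of $\mathcal R$ on which $z$ and $w$ are never both real. So $\im\zeta>0$ on this set. Near $w=a_j$ this gives $Y'(s_j)>0$, and therefore $r_j>0$. On $\mathcal R_0$ the function $\zeta$ is the branch of $\Psi^{-1}$ that fixes infinity, which is $\omega$.

Any other measure as in the statement gives a holomorphic map $(\Psi,Y):\Ch\to\mathcal R$. It has degree one, because $\Psi$ and $z$ both have degree $p+1$. By the normalization at infinity it is the inverse of $\zeta$. This proves uniqueness. $\Box$

\section{The existence theorem for convex external fields}\label{sec:main}

Given $V$ and $\nu$, consider the following equation for $\sigma$, in which $Y$ is defined by (\ref{Y}):
\begin{equation}\label{master}
\int f\,d\nu=\int f(Y(s))\,Y'(s)\,d\sigma(s)\qquad\text{for all continuous }f.
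\end{equation}

\begin{theorem}\label{main}
Let $V$ be admissible, and let $\nu$ be any compactly supported probability measure. Then (\ref{master}) has a solution $\sigma$. For every solution, the empirical eigenvalue distribution of (\ref{model}) converges weakly in probability to $\mu=\rho(x)\,dx$, with $\rho$ given by (\ref{rho}). Moreover:
\begin{enumerate}
\item $\supp\mu=S$, and $\rho=h\im\omega/\pi$ with $h$ continuous and strictly positive on $S$.
\item $Y$ is an increasing diffeomorphism of $\R$, and $\supp\nu=Y(\supp\sigma)$.
\item $w_0=V'-C^\mu$ maps distinct components of $\R\setminus S$ into distinct components of $\R\setminus\supp\nu$, and
\begin{equation}\label{sep}
\mu\big((x,\infty)\big)=\nu\big((w_0(x),\infty)\big),\qquad x\in\R\setminus S .
\end{equation}
In particular, $S$ has no more components than $\supp\nu$.
\end{enumerate}
\end{theorem}

{\bf Proof.} We allow sources of any positive mass. Consider pairs $(V,\sigma)$ with $V$ admissible and $\rho\not\equiv0$. The \emph{source} of such a pair is the measure $\nu$ defined by (\ref{master}); by Lemma \ref{family}(4), its mass is $\int\rho$. Call the pair \emph{exact} if $\rho\,dx=\mu(V,\nu)$. By Lemmas \ref{limit} and \ref{family}(6), a pair that is a limit of exact pairs is exact.

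\emph{Step 1: compactness.} Suppose that the pairs $(V_l,\sigma_l)$ are exact, that $V_l\to V$ with $V$ admissible, and that their sources tend to $\nu\ne0$. By Lemmas \ref{limit} and \ref{family}(5), the sets $S_l$ lie in one interval $(-T,T)$. By (\ref{O}), $u=\omega_l(T)$ lies to the right of $\supp\sigma_l$, so $u<\Psi_l(u)=T$. With the same argument at $-T$, we get $\supp\sigma_l\subset[-T,T]$. Then $\Lambda_l(u)<1$ gives $|\sigma_l|\le4T^2$. So a subsequence of $\sigma_l$ tends to some $\sigma$. This limit satisfies (\ref{master}), hence $\rho\not\equiv0$, and $(V,\sigma)$ is exact with source $\nu$.

\emph{Step 2: existence.} Approximate $V$ by admissible polynomials, and $\nu$ by measures with finite support. Theorem \ref{curve} and Lemma \ref{family}(1) provide exact pairs with these sources. Step 1 then gives a solution of (\ref{master}).

\emph{Step 3: every pair is exact.} First fix an admissible polynomial $V$ and an integer $p$. Identify the positive measures with exactly $p$ atoms with the convex open set
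\[
\mathcal P=\{s_1<\dots<s_p,\ r_1,\dots,r_p>0\}\subset\R^{2p}.
\]
By Lemma \ref{family}(5), taking the source is a continuous map $N:\mathcal P\to\mathcal P$. By Theorem \ref{curve}, for each $\nu\in\mathcal P$ there is exactly one $\phi(\nu)\in\mathcal P$ such that $(V,\phi(\nu))$ is exact with source $\nu$. The map $\phi$ is continuous by Step 1, since the limit found there has $p$ atoms when its source does. It is injective because $N\circ\phi$ is the identity. By invariance of domain, $\phi(\mathcal P)$ is open. It is also closed in $\mathcal P$, being the fixed point set of $\phi\circ N$. Hence $\phi(\mathcal P)=\mathcal P$.

Thus $N$ is a homeomorphism, and all pairs with polynomial $V$ and finitely supported $\sigma$ are exact. By approximation, all pairs are exact.

\emph{Step 4.} Parts (1)--(3) now follow from Lemma \ref{family}(2)--(5) and from (\ref{O}). The map $Y$ is onto because $Y(\omega(x))=w_0(x)\to\pm\infty$ as $x\to\pm\infty$. $\Box$

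\begin{theorem}\label{finite}
Let $V$ be admissible and let $\nu$ be as in (\ref{atomic}). Then $\{\rho>0\}$ consists of at most $p$ open intervals. At an endpoint $e$ of $S$ we have $\rho(x)\sim c|x-e|^{1/2}$ from inside $S$, and at a zero $e$ of $\rho$ in the interior of $S$ we have $\rho(x)\sim c|x-e|^{1/3}$, in each case with $c>0$. If $V$ is a polynomial, then (\ref{system}) has exactly one solution with $s_1<\dots<s_p$ and all $r_j>0$.
\end{theorem}

{\bf Proof.} By Theorem \ref{main}(2), $\sigma$ has $p$ atoms. The components of $U$ correspond under $\re\omega$ to those of $\{u\in\R:\Lambda(u)>1\}$, and by convexity each of the latter contains an atom. Let $e\in\partial U$ and $u=\omega(e)$. Then
\[
\Psi'(u)=1-\Lambda(u)=0,\qquad \Psi'''(u)=-\Lambda''(u)<0 .
\]
If $\Psi''(u)\ne0$, then $\Lambda-1$ changes sign at $u$. So $e$ is an endpoint of $S$, and $\omega$ has a square root branch point there. If $\Psi''(u)=0$, then $e$ is interior to $S$, and $(\omega(x)-u)^3\sim-c(x-e)$ with $c>0$. Since $\re\omega$ increases, $\arg(\omega(x)-u)$ tends to $\pi/3$ from the right and to $2\pi/3$ from the left. Theorem \ref{main}(1) transfers these asymptotics to $\rho$. The last assertion was proved in Step 3 above. $\Box$

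\section{A criterion for the ideal situation}\label{sec:ideal}

\begin{lemma}\label{sheets}
Let $\sigma$ have $p$ atoms $s_1<\dots<s_p$, and suppose that $S$ has $p$ components $I_1<\dots<I_p$. Let $V\in C^2(\R)$, and let $\rho_j$ be the restriction of $\rho$ to $I_j$. Then each $C^{\rho_j}$ has continuous boundary values, and
\begin{equation}\label{bv}
V'-C^\rho_\mp=Y(s_j)+C^{\rho_j}_\pm\qquad\text{on }I_j .
\end{equation}
\end{lemma}

{\bf Proof.} By (\ref{lip}), the image of $|V''|\,dy|_S$ under $\omega$ gives mass $O(\varepsilon)$ to every disc of radius $\varepsilon$. So the Green potential in (\ref{rho}) is a H\"older continuous function of $\omega(x)$. As $\omega$ is algebraic, $\rho$ is H\"older continuous, and the first claim follows.

The arc $\omega(I_j)$ and its mirror image bound a Jordan domain that contains exactly one pole $s_j$ of $\Psi$. By the argument principle, $\Psi$ maps this domain conformally onto $\Ch\setminus I_j$. The inverse $\omega_j$ behaves like $s_j+r_j/z$ at infinity, so $\omega_{j,\pm}=\omega_\mp$ on $I_j$. If $V$ is a polynomial, then $Y\circ\omega_j$ is analytic on $\Ch\setminus I_j$ and has the same jump as $C^{\rho_j}$. Hence $Y\circ\omega_j=Y(s_j)+C^{\rho_j}$, and (\ref{bv}) follows from Lemma \ref{family}(1).

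Relation (\ref{bv}) says that $V(x)-Y(s_j)x-L^\rho(x)-L^{\rho_j}(x)$ is constant on $I_j$. In this form it extends to all $V\in C^2$ by approximation. $\Box$

\begin{theorem}\label{ideal}
Let $V$ be admissible, let $\nu$ be as in (\ref{atomic}), and put $\mu=\mu(V,\nu)$. The ideal situation holds if and only if $\supp\mu$ has $p$ components. In that case $I_1<\dots<I_p$ are these components, and $\mu_j=\mu|_{I_j}$. If in addition $V$ is real analytic near $\supp\mu$, then E1 and E2 hold.
\end{theorem}

{\bf Proof.} Suppose there are $p$ components $I_j$, and put $\mu_j=\mu|_{I_j}$. By Theorem \ref{main}, $\mu_j$ has mass $x_j$ and $Y(s_j)=a_j$. Lemma \ref{sheets} gives the equalities in (\ref{Phi}). Off $I_j$ we have
\[
\Phi_j'=(V'-\re C^\mu_+)-(a_j+C^{\mu_j}).
\]
The first term is continuous on $\R$ and increases off $\supp\mu$. On $I_k$ it equals $\frac12\big(V'+a_k-\sum_{l\ne k}C^{\mu_l}\big)$ by (\ref{bv}), and so is nondecreasing there too. The function $C^{\mu_j}$ strictly decreases on each side of $I_j$. Since $\Phi_j'$ vanishes at the endpoints of $I_j$, it is negative to the left of $I_j$ and positive to the right. This proves the strict inequalities.

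If $V$ is analytic near $I_j$, then $(V'-a_j-C^\mu-C^{\mu_j})^2$ has no jump on $I_j$ by (\ref{bv}), so it is analytic there. By Theorem \ref{finite}, its zeros at the endpoints are simple. This gives E1 and E2.

Conversely, suppose the ideal situation holds. We first show that the sets $I_j$ are ordered. For $j<k$, the difference $\Phi_j-\Phi_k$ extends to the continuous function
\[
\varphi(z)=(a_k-a_j)\re z+L^{\mu_k}(z)-L^{\mu_j}(z)+\ell_k-\ell_j ,
\]
which is positive on $I_k$ and negative on $I_j$. It is subharmonic where it is positive and superharmonic where it is negative. So every component of $\{\varphi>0\}$ or of $\{\varphi<0\}$ is unbounded. On a large circle $|z|=T$, these two sets are single arcs, containing $T$ and $-T$ respectively. Suppose $x\in I_k$, $x'\in I_j$ and $x<x'$. Since $\varphi(\bar z)=\varphi(z)$, there are paths in the closed upper half disc from $x$ to $T$ within $\{\varphi>0\}$, and from $x'$ to $-T$ within $\{\varphi<0\}$. These paths must meet, which is absurd. Hence $I_1<\dots<I_p$.

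On a bounded gap of $I_j$, the function $\Phi_j$ would now be strictly convex and positive, and would vanish at both ends. This is impossible, so each $I_j$ is an interval.

Glue a copy of $\Ch\setminus I_j$ crosswise to $\Ch\setminus\bigcup I_k$ along each $I_j$. The result is a sphere. As in Step 5 of the proof of Theorem \ref{curve}, its projection is $z=\Psi(\zeta)$ for a real measure $\sigma$ with $p$ atoms. The half plane $\im\zeta>0$ consists of the upper half of the base sheet and the lower halves of the others. So $\sigma$ is positive and $S=\bigcup I_j$. Form $\rho$ and $Y$ from $(V,\sigma)$, and consider the function equal to
\[
C^\rho-\sum_kC^{\mu_k}\ \text{ on the base sheet},\qquad a_j-Y(s_j)+C^{\mu_j}-C^{\rho_j}\ \text{ on the $j$th sheet}.
\]
By (\ref{bv}) and the derivative of (\ref{Phi}), it is continuous across the cuts. It is therefore holomorphic on the sphere, and it vanishes at infinity on the base sheet, so it is zero. Thus $\mu_j=\rho_j\,dx$ and $a_j=Y(s_j)$, and Lemma \ref{family}(4) gives $x_j=r_jY'(s_j)$. So $\sigma$ solves (\ref{master}), and Theorem \ref{main} gives $\mu=\sum\mu_j$. $\Box$

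\section{Existence theorems for the ideal situation}\label{sec:gaps}

It remains to decide when a gap of $\nu$ produces a gap of $\mu$. Put $B(y)=\int(y-t)^{-2}\,d\nu(t)$.

\begin{theorem}\label{compare}
In the setting of Theorem \ref{main}, suppose that $0\le K_0\le V''\le K_1$ on the convex hull of $S$. Then
\begin{equation}\label{incl}
\{y\in\R\setminus\supp\nu:K_1B(y)<1\}\ \subset\ w_0(\R\setminus S)\ \subset\ \{y\in\R\setminus\supp\nu:K_0B(y)<1\}.
\end{equation}
For quadratic $V$ and $K_0=K_1=V''$, the three sets coincide. Moreover, for $x\in S$,
\begin{equation}\label{near}
\dist\big(V'(x),\supp\nu\big)^2\le4\int\frac{V'(x)-V'(y)}{x-y}\,d\mu(y).
\end{equation}
\end{theorem}

{\bf Proof.} First take $V$ and $\nu$ as in Theorem \ref{curve}. The imaginary part of $F(x,w_+(x))=0$ gives
\begin{equation}\label{unit}
\sum_j\frac{P_j(x)}{|w_+(x)-a_j|^2}=1
\end{equation}
on $U$, and hence on $S$. By (\ref{Pj}), $K_0x_j\le P_j\le K_1x_j$ on $S$. Every real $y$ equals $\re w_+(x)$ for exactly one $x$. If $x\in S$, then (\ref{unit}) gives $K_1B(y)\ge1$. If $x\notin S$, then $y$ lies in a component of $w_0(\R\setminus S)$. On this interval $B$ is convex; $K_0B\le1$ at its finite ends by (\ref{unit}), and $B\to0$ at an infinite end. So $K_0B(y)\le1$.

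Put $P=\sum P_j$. By (\ref{unit}), $\min_j|w_+-a_j|^2\le P$ on $S$. By (\ref{F}), (\ref{unit}) and the Cauchy--Schwarz inequality, $|V'-w_+|^2\le P$ on $S$. This proves (\ref{near}).

In general, approximate $V$ by admissible polynomials $V_l$, and $\sigma$ by measures $\sigma_l$ with finitely many atoms, all in $\supp\sigma$. These pairs are exact, so the above applies to them. By Lemma \ref{family}(6), (\ref{near}) passes to the limit. For real $u\notin\supp\sigma$ we have
\[
\Lambda_l(u)\to\Lambda(u),\qquad \Psi_l(u)\to\Psi(u),\qquad B_l(Y_l(u))\to B(Y(u)).
\]
In particular, by (\ref{O}), the hulls of the $S_l$ lie in shrinking neighborhoods of the hull of $S$. Recall that $w_0(\R\setminus S)=Y(O)$. We conclude that $\Lambda(u)>1$ implies $K_1B(Y(u))\ge1$, and that $\Lambda(u)<1$ implies $K_0B(Y(u))\le1$. The functions $\Lambda$ and $B$ are strictly convex, so they have no local maxima. Hence the first implication extends to $\Lambda(u)=1$, and the second holds with strict inequality. This is (\ref{incl}). $\Box$

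\medskip
We now return to the source of \cite{M}.

\begin{theorem}\label{two}
Let $\nu=x_1\delta_{-a}+x_2\delta_a$, with $a,x_1,x_2>0$ and $x_1+x_2=1$.
\begin{enumerate}
\item Let $V$ be admissible, and put $\theta=\frac14(x_1^{1/3}+x_2^{1/3})^3$. The ideal situation holds if $a^2>\theta\sup V''$, and fails if $a^2\le\theta\inf V''$. The constant $\theta$ is optimal in both statements.
\item Let $V\in C^2(\R)$ be convex outside a compact interval, with $V(x)/|x|\to\infty$. There is $a_0$, depending only on $V$, such that for all $a>a_0$ and all $x_1,x_2$ the ideal situation holds, $I_1$ and $I_2$ are intervals, and $\mu(V,\nu)=\mu_1+\mu_2$. If $V$ is real analytic, then E1 and E2 hold as well.
\item If $V$ is an even admissible polynomial and $x_1=x_2$, then the set of $a$ for which the ideal situation holds is a half line $(a_c,\infty)$.
\item There are an admissible polynomial $V$ and weights $x_1,x_2$ for which this set is not an interval.
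\end{enumerate}
\end{theorem}

{\bf Proof of (1):} By Theorem \ref{ideal} and (\ref{sep}), the ideal situation holds exactly when $w_0(\R\setminus S)$ meets $(-a,a)$. The minimum of $B$ on $(-a,a)$ is $\theta/a^2$, so (\ref{incl}) gives both statements. Quadratic fields show that $\theta$ is optimal.

\medskip
{\bf Proof of (2):} Suppose first that $V$ is convex, and fix $T>0$. Sum (\ref{SD}) over $j$, with $f=\tanh$. This gives $\int V'\tanh\,d\mu\le1+a$, and hence $\int|V'|\,d\mu\le C(1+a)$. For $|x|\le T$, the integrand in (\ref{near}) is at most $C_T(1+|V'(y)|)$. So if $S$ meets $[-T,T]$, then
\[
a\le\max_{[-T,T]}|V'|+C_T'\sqrt{1+a}.
\]
This fails for $a>a_0(V,T)$, and then $S\cap[-T,T]=\emptyset$. Take also $a_0>|V'(0)|$. If $S$ were contained in $(0,\infty)$, we would have $w_0(0)>V'(0)>-a$, contradicting (\ref{sep}) at $x=0$. Likewise $S\not\subset(-\infty,0)$. So $S$ has two components, and Theorem \ref{ideal} applies.

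Now let $V$ be convex outside $[-T_0,T_0]$. There is an admissible $\tilde V\le V$ that equals $V$ outside some interval $[-T,T]$. To construct it, multiply $V''$ by a cutoff that is $0$ up to a distant point to the right of $T_0$ and is $1$ near $+\infty$. Integrating twice gives an increasing convex function $V_+\le V$, equal to $V$ near $+\infty$ and strictly below $V$ on $(-\infty,T_0)$. Define $V_-$ in the same way on the left. The single corner of $\max(V_+,V_-)$ lies strictly below $V$, and rounding it off gives $\tilde V$.

For large $a$, the support of $\mu(\tilde V,\nu)$ avoids $[-T,T]$. Raising $\tilde V$ to $V$ therefore preserves (\ref{Phi}), and does not change the minimizer of (\ref{rate}).

\medskip
{\bf Proof of (3) and (4):} Let $V$ be an admissible polynomial and fix $x_1,x_2$. The solution of (\ref{system}) depends continuously on $a$. Put $\gamma(a)=\max_{s_1<u<s_2}\Psi'(u)$. By (\ref{O}) and Theorem \ref{ideal}, the ideal situation holds exactly when $\gamma(a)>0$. We compute $\gamma'$ at a zero of $\gamma$.

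Let a dot denote any variation of $(s_j,r_j)$, with $a_j$ and $x_j$ defined by (\ref{system}). Then
\begin{equation}\label{var}
\dot\Psi\,Y'-\dot Y\,\Psi'=\sum_j\Big(\frac{r_j\dot a_j}{(\zeta-s_j)^2}+\frac{\dot x_j}{\zeta-s_j}\Big).
\end{equation}
Indeed, the principal parts at $s_j$ agree by (\ref{system}), and the left side vanishes at infinity because $Y=V'\circ\Psi+O(1/\zeta)$.

When $\gamma=0$, the function $\Psi'$ has a double zero $u\in(s_1,s_2)$ and two further real zeros. If $\dot a_j=\dot x_j=0$, then by (\ref{var}) $\dot\Psi$ shares these four zeros, since $Y'>0$ on $\R$. The numerator of $\dot\Psi$ has degree at most three, so $\dot\Psi=0$. By the inverse function theorem, $(s_j,r_j)$ depend smoothly on $a$ near this point.

Put $d_j=|u-s_j|$ and $d=d_1+d_2$. The equations $\Psi'(u)=\Psi''(u)=0$ mean that $r_j=d_j^3/d$. Take $\dot a_2=-\dot a_1=1$ and $\dot x_j=0$ in (\ref{var}). The right side then has value $(d_2-d_1)/d$ and derivative $4/d$ at $u$. Hence
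\begin{equation}\label{slope}
\gamma'(a)=\dot\Psi'(u)=\frac{4Y'(u)-(d_2-d_1)Y''(u)}{d\,Y'(u)^2}.
\end{equation}

In case (3), uniqueness makes $\sigma$ symmetric, so $d_1=d_2$ and $\gamma'>0$ at every zero of $\gamma$. Since $\gamma>0$ for large $a$ by (2), this proves (3).

For (4), start from $\sigma=\frac13\delta_{-1}+\frac83\delta_2$, for which $u=0$, $d_1=1$ and $d_2=2$. Let $e=\Psi(0)$. Near $e$ we have $|\omega(z)|\asymp|z-e|^{1/3}$, so the contour in (\ref{Yprime}) and in its derivative can be collapsed onto $S$:
\[
Y'(0)=\frac1\pi\int_SV''\,\frac{\im\omega}{|\omega|^2}\,dx,\qquad
Y''(0)=\frac1\pi\int_SV''\,\frac{\im\omega}{|\omega|^2}\cdot\frac{2\re\omega}{|\omega|^2}\,dx .
\]
As $x\downarrow e$ we have $\arg\omega(x)\to\pi/3$, so the last factor tends to $+\infty$. Choose for $V''$ a positive polynomial that is uniformly close on $S$ to a bump function just to the right of $e$. Then $Y''(0)>4Y'(0)$. Define $a_j,x_j$ by (\ref{system}). Multiply $V$ by a positive constant so that $x_1+x_2=1$, and add a linear term so that $a_1+a_2=0$. Neither operation changes $Y''/Y'$. By (\ref{slope}), $\gamma=0$ and $\gamma'<0$ at $a=a_2$. So the ideal situation holds for $a$ slightly below $a_2$, fails at $a_2$, and holds again for large $a$ by (2). $\Box$

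\medskip
{\bf The quartic case, with $x_1=x_2=1/2$.} For $V=x^4/4$ the curve of \cite[Theorem 6.1]{M} exists for every $a>0$, and is
\[
z=\zeta+\frac{2r\zeta}{\zeta^2-s^2},\qquad w=\zeta^3+6r\zeta,\qquad\text{where}\quad s^3+6rs=a,\quad6r(s^2+2r)=1 .
\]
Here $\gamma=1-2r/s^2$, which vanishes at $s=6^{-1/4}$, $a=4s^3$. So the ideal situation holds exactly for $a>(32/27)^{1/4}$. This transition is already part of the phase diagrams in \cite{ALT,BDK}.

\section{Consequences for eigenvalue statistics}

McLaughlin showed \cite[Theorem 8.1]{M} that, for an entire field and a source with eigenvalues $\pm a$, conditions A--D, E1 and E2 on two single intervals imply sine kernel statistics in the bulk and Airy kernel statistics at the four edges. He also assumes that the ideal situation persists under small changes of $x_1$. In Theorem \ref{two}(2) this holds because $a_0$ does not depend on $x_1$. In Theorem \ref{ideal} it follows from Step 1 of the proof of Theorem \ref{main}, since $\gamma>0$ is an open condition on $\sigma$.

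His conclusions therefore apply, for arbitrary multiplicities, to every admissible entire field whenever the support is disconnected. For all large $a$ they apply to every superlinear entire field that is convex near infinity. When the support has fewer than $p$ components, Theorems \ref{main} and \ref{finite} still give the limiting density and its singularities, but we do not construct the complex contours that a Riemann--Hilbert analysis would then require.

\end{document}
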